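\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathbb V}
\newcommand{\LL}{\mathbb L}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\bb}{\mathfrak b}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fl}{\mathfrak l}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\vac}{|0\rangle}
\newcommand{\unr}{\mathrm{unr}}
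\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Weyl modules and twisted opers]{Weyl modules and unramified opers for twisted affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frenkel and Gaitsgory described the spherical representations of an untwisted affine Lie algebra at the critical level in terms of unramified opers. We prove their theorems for every affine Kac--Moody algebra, thus allowing the group to ramify at the singular point. The endomorphism ring and the semi-infinite cohomology of a Weyl module are both a ring of functions on twisted opers, and semi-infinite cohomology is an equivalence between spherical modules and quasi-coherent sheaves on unramified twisted opers. We deduce the classification of simple spherical modules, a character formula, and the self-extensions of Weyl modules.
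\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple complex group with Lie algebra $\g$, and let $\check G$ be its Langlands dual. Two theorems of Frenkel and Gaitsgory govern the spherical representations of the affinization of $\g$ at the critical level. The first \cite{FG1} identifies both the endomorphism ring and the semi-infinite cohomology of a Weyl module with a ring of functions on unramified $\check G$-opers. The second \cite{FG2} says that semi-infinite cohomology is an equivalence between spherical modules and quasi-coherent sheaves on the indscheme of these opers.

Fortuna, Lombardo, Maffei and Melani \cite{FLMM} ask how much of this survives at a more complicated singularity. They compute the semi-infinite cohomology of Weyl modules with two colliding singular points, and for $\mathfrak{sl}(2)$ they find a module for which the first theorem holds. Their goal is a conjecture from Fortuna's thesis, which extends the second theorem to any number of points. That equivalence has since been proved in \cite{GLC}, and Nam \cite{Nam} has obtained an Iwahori version. In all these works the group is split over the punctured disc.

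Here we let the group itself ramify. Let $\sigma$ be a pinned automorphism of $G$ of order $m$, and let $\hat\g$ be the central extension of $\g((t^{1/m}))^\sigma$. Every affine Kac--Moody algebra arises in this way. A module is \emph{spherical} if it is integrable for the special parahoric subgroup $K=G(\C[[t^{1/m}]])^\sigma$. Each dominant weight $\lambda$ of $G^\sigma$ gives a Weyl module $\V^\lambda$. On the dual side it gives a scheme of unramified $\sigma$-equivariant $\check G$-opers, with coordinate ring $Z^\lambda$. We write $\Psi^n$ for semi-infinite cohomology.

\begin{thmA}[Theorems \ref{thm:weyl} and \ref{thm:psi}]
The module $\V^\lambda$ is free over the polynomial ring $Z^\lambda$. We have $\Psi^n(\V^\lambda)=0$ for $n\ne0$, and
\[\End_{\hat\g}(\V^\lambda)\simeq Z^\lambda\simeq\Psi^0(\V^\lambda).\]
\end{thmA}

\begin{thmB}[Corollary \ref{cor:exact} and Theorem \ref{thm:main}]
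For $n\neq0$ the functor $\Psi^n$ vanishes on spherical modules, and
\[\Psi^0:\hat\g_{\mathrm{crit}}\text{-}\mathrm{mod}^K\longrightarrow\QCoh(\Op^{\unr})\]
is an equivalence of abelian categories, where $\Op^{\unr}$ is the indscheme of unramified twisted opers.
\end{thmB}

For $m=1$ these are the theorems of \cite{FG1,FG2}, with different proofs. For $m>1$ they are new, to our knowledge. The closest earlier result is due to Szczesny \cite{Sz}, who constructed twisted Wakimoto modules and computed the characters of simple modules of \emph{generic} critical highest weight. Equivariant opers also appear in the study of cyclotomic Gaudin models \cite{LV}. We treat one singular point: the twisted theory with further moving points is not addressed.

The twisted case has features that the split case lacks. The slice used to define $\Psi$ need not be transversal to the $K$-orbits (Remark \ref{rem:slice}), so the usual route to exactness is closed. Moreover, in type $A_{2\ell}^{(2)}$ an unramified oper has symmetry algebra $\mathfrak{sp}(2\ell)$, whereas the ramified Satake equivalence \cite{Zhu} involves $\mathfrak{so}(2\ell+1)$.

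Our argument uses no sheaves on the affine Grassmannian. We first determine the structure of $\V^\lambda$ from the Jantzen filtration obtained by varying the level. Counting singular vectors with the Shapovalov determinant is an idea that goes back to work on the Kac--Kazhdan conjecture, see \cite{Ha}. Exactness of $\Psi^0$ is then a consequence. Next we bound the self-extensions of simple modules by contragredient duality, in the spirit of \cite{AF}. Finally we produce enough extensions from the derivations that the center induces on the enveloping algebra. These derivations come from \cite{BD} and are also central to the work of Frenkel and Gaitsgory. They show that the support of the category and $\Op^{\unr}$ are the same formal symplectic leaves.

Section \ref{sec:basic} introduces modules and opers, and Section \ref{sec:vertex} relates them through vertex algebras. Theorem A is proved in Sections \ref{sec:center} and \ref{sec:psi}, and Theorem B in Section \ref{sec:equiv}.

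\section{Basic constructions}\label{sec:basic}

In this section we fix notation and describe the unramified locus in the space of twisted opers.

\subsection{Loop algebras}
Let $\g=\n_-\oplus\ft\oplus\n$ be the decomposition given by the pinning, with Borel subalgebras $\bb$ and $\bb_-$. Exponents of $t$ range over $\frac1m\Z$. If $\sigma$ acts on a vector space $E$, let $E_n$ be the eigenspace of eigenvalue $e^{2\pi in}$. For a commutative $\C$-algebra $R$ set
\[LE(R)=\Big\{\sum_{n\gg-\infty}x_nt^n:\ x_n\in E_n\otimes R\Big\},\qquad LE=LE(\C).\]
These are the invariants in $E\otimes R((t^{1/m}))$, and we use the same notation for groups. Symbols such as $L_{>0}E$ restrict the exponents of $t$. The constant term of the Killing form $\kappa$ gives a pairing $\langle\,,\rangle$ on $L\g$.

The following facts are standard, see \cite[Chapter 8]{Kac}. The group $G_0=G^\sigma$ is connected, with simple Lie algebra $\g_0$. Let $\Phi$, $W$ and $\rho_0$ be its roots, its Weyl group and its half sum of positive roots. Let $\rho$ be the half sum for $\g$. We identify $\ft_0^*$ with $(\ft^*)^\sigma$ and put $r_n=\dim\ft_n=r_{-n}$.

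The nonzero weights of $\ft_0$ in $\g_n$ have multiplicity one. A root $\alpha\in\Phi$ occurs in $\g_n$ exactly when $n\in n_\alpha\Z$. Here $n_\alpha=1$ if $\alpha$ is the restriction of a $\sigma$-fixed root, and $n_\alpha=1/m$ otherwise. Other nonzero weights occur only in type $A_{2\ell}^{(2)}$. There $G_0=SO(2\ell+1)$, every $n_\alpha$ is $1/2$, and $\g_{1/2}$ also has the weights $2\alpha$ with $\alpha$ short. In all cases the vectors $n_\alpha\alpha^\vee$ form a reduced root system with Weyl group $W$.

Given a dominant weight $\lambda$ of $G_0$, set
\[\xi=\lambda+\rho_0,\qquad d_\alpha=n_\alpha\,\xi(\alpha^\vee)\quad(\alpha\in\Phi^+).\]
The weight $\xi$ is regular and dominant for $\g$. In type $A_{2\ell}^{(2)}$ the integer $\xi(\alpha^\vee)$ is odd for short $\alpha$. Put $e_0=0$ and
\[e_n=e_{-n}=r_n-\#\{\alpha\in\Phi^+:d_\alpha=n\}\quad(n>0),\qquad P(q)=\prod_{n>0}(1-q^n)^{-e_n}.\]

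\subsection{Spherical modules}
The central extension $\hat\g$ of $L\g$ has bracket
\[[xt^a,yt^b]=[x,y]t^{a+b}+a\,\delta_{a,-b}\,(\hbar-\tfrac12)\,\kappa(x,y).\]
The critical level is $\hbar=0$, and modules have this level unless we say otherwise. Let $\hat U_\hbar$ be the enveloping algebra over $\C[\hbar]$, completed along the left ideals generated by the $L_{\ge N}\g$. Put $\hat U=\hat U_\hbar/\hbar\hat U_\hbar$. The element $xt^{-n}$ has degree $n$.

A smooth module is \emph{spherical} if the action of $L_{\geq0}\g$ integrates to $K$. A $K$-module $E$ induces a spherical module $\Ind E$. The Weyl module is $\V^\lambda=\Ind V^\lambda$, where $V^\lambda$ is the simple $G_0$-module with highest weight vector $v_\lambda$. A weight vector is \emph{singular} if it is killed by $\n_0\oplus L_{>0}\g$. The singular vectors of weight $\lambda$ in a spherical module $M$ form the space $\Hom(\V^\lambda,M)$.

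A finitely generated spherical module is a quotient of $\Ind E$ for some finite-dimensional graded $K$-module $E$. Hence it has a finite filtration whose layers are quotients of Weyl modules.

\emph{Graded} $\hat\g$-modules are always assumed to be bounded below, with finite-dimensional homogeneous components. We write $M\langle n\rangle$ for $M$ with degrees raised by $n$. The graded simple quotient of $\V^\lambda$ is denoted by $\LL^\lambda$. It is also simple as an ungraded module.

\subsection{Twisted opers}
The group $\check G$ is adjoint and inherits a pinned automorphism $\sigma$. Its Cartan subalgebra is $\check\ft=\ft^*$. Let $f$ be the sum of its negative simple root vectors. Choose a $\sigma$-stable complement $\mathfrak v$ of $[f,\check\n]$ in $\check\bb$ that is graded by height. Then $\dim\mathfrak v_n=r_n$.

A \emph{twisted oper} over $R$ is an $L\check N(R)$-gauge class of operators
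\[\nabla=t\partial_t+f+b,\qquad b\in L\check\bb(R).\]
By the Drinfeld--Sokolov algorithm, each class has a unique representative with $b\in-\rho+L\mathfrak v(R)$. Let $\cZ$ be the polynomial ring in the coordinates of this representative. We call them the \emph{variables}, and give degree $n$ to the coefficients of $t^n$. This is the grading by loop rotation.

Fix $\lambda$, and put
\[\nabla_\lambda=t\partial_t+f-\xi,\qquad D_\lambda=t\partial_t-\xi.\]
These two operators are conjugate under $\check N_-^\sigma$. The opers $\nabla_\lambda$ are pairwise distinct, whereas the $D_\lambda$ are all conjugate under $L\check T$. We translate the variables of degree zero so that all variables vanish at $\nabla_\lambda$. They then generate a maximal ideal $\m$.

\begin{definition}
An ideal $I\subset\cZ$ has \emph{type $\lambda$} if it contains almost all variables of degree $\le0$ and a power of each of them. It is \emph{unramified} if moreover the tautological oper over $\cZ/I$ is conjugate to $D_\lambda$ under $L\check G(\cZ/I)$.

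These ideals, for varying $\lambda$, define the indscheme $\Op^\unr$. Thus $\QCoh(\Op^{\unr})$ consists of the direct sums over $\lambda$ of $\cZ$-modules in which the annihilator of every element is unramified of type $\lambda$.
\end{definition}

Let $\fl\subset L\check\g$ be the kernel of $\ad D_\lambda$, and $\fl'$ its image. We have $L\check\g=\fl\oplus\fl'$.

\begin{lemma}\label{lem:normal}\hfill
\begin{enumerate}[a)]
\item The Lie algebra $\fl$ is spanned by $\check\ft_0$ and, for each $\alpha\in\Phi^+$, by one vector in $\check\n t^{d_\alpha}$ and one in $\check\n_-t^{-d_\alpha}$, of weights $\pm n_\alpha\alpha^\vee$. In particular its center is zero.
\item Let $I$ have type $\lambda$, and put $R=\cZ/I$. The tautological oper is conjugate to $D_\lambda+c$ with $c\in\fl\otimes R$. After a base change $R\to R'$, it becomes conjugate to $D_\lambda$ if and only if $c$ maps to zero.
\end{enumerate}
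\end{lemma}

\begin{proof}
a) Let $\gamma$ be a positive root of $\check\g$, with root vector $x_\gamma$. Then $x_\gamma t^n$ commutes with $D_\lambda$ exactly when $n=\xi(\gamma)$. Suppose first that the $\sigma$-orbit of $\gamma$ consists of orthogonal roots with sum $\alpha^\vee$, where $\alpha\in\Phi^+$. Then $\xi(\gamma)=d_\alpha$, and the orbit contributes one invariant line.

The remaining roots occur in type $A_{2\ell}^{(2)}$, in triples $\gamma,\sigma\gamma,\gamma+\sigma\gamma$ with $\alpha^\vee=2(\gamma+\sigma\gamma)$ and $\alpha$ short. Since $\xi(\alpha^\vee)$ is odd, $\xi(\gamma)\notin\frac12\Z$, and the first two roots contribute nothing. The third has its root vector in $\check\g_{1/2}$, and $\xi(\gamma+\sigma\gamma)=d_\alpha\in\frac12+\Z$. So it contributes one line. Negative roots are treated in the same way.

b) Let $\mathfrak a\subset R$ be the nilpotent ideal generated by the variables of degree $\le0$. Modulo $\mathfrak a$, a constant gauge transformation puts the oper in the form $D_\lambda$ plus positive powers of $t$. We remove the components in $\fl'$ one power of $t$ at a time, and obtain $D_\lambda+c$ with $c$ involving only positive powers of $t$. These gauge transformations lift to $R$.

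For any lift $c\in\fl\otimes R$, the operator $\ad c$ is nilpotent and commutes with $\ad D_\lambda$. Hence $\ad(D_\lambda+c)$ is bijective on the series with values in $\fl'$. We can therefore remove the remaining components in $\fl'$ modulo the successive powers of $\mathfrak a$.

Suppose that $g$ conjugates $D_\lambda$ to $D_\lambda+c$ over $R'$. It maps $\fl\otimes R'$ onto the kernel of $\ad(D_\lambda+c)$, which is the centralizer of $c$ in $\fl\otimes R'$. The resulting endomorphism of $\fl\otimes R'$ is injective over every residue field, hence invertible. So $c$ is central, and $c=0$ by a).
\end{proof}

Thus being unramified is a closed condition. It is preserved by loop rotation, so in a graded ring $\cZ/I$ of type $\lambda$ it is cut out by a homogeneous ideal.

Let $I_\lambda$ be the smallest unramified ideal containing all variables of degree $\le0$. It is generated by these variables and finitely many other elements. Put $Z^\lambda=\cZ/I_\lambda$, and let $\p\subset Z^\lambda$ be the image of $\m$.

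The tangent space at $\nabla_\lambda$ is $\cT=L\check\bb/[\nabla_\lambda,L\check\n]$. Its component $\cT_n$ is dual to the space of variables of degree $n$. Let $\cT^\unr$ be the kernel of the map
\begin{equation}\label{eq:linear}
\cT\longrightarrow L\check\g/[\nabla_\lambda,L\check\g]\simeq\fl,
\end{equation}
which is the linear part of $c$.

Finally, let $\pi^\lambda$ be the polynomial ring in the coordinates of $b\in L_{>0}\check\ft$. The oper $\nabla_\lambda-b$ defines the \emph{Miura map} $\mu:\cZ\to\pi^\lambda$.

\begin{lemma}\label{lem:opers}\hfill
\begin{enumerate}[a)]
\item We have $\dim\cT_n^\unr=e_n$ for all $n$.
\item $Z^\lambda$ is a polynomial ring with $e_n$ generators in each degree $n>0$. Its Hilbert series is $P(q)$.
\item The kernel of $\mu$ is $I_\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cokernel of \eqref{eq:linear} is dual to the space of $X\in L\check\n$ with $[\nabla_\lambda,X]=0$. The component of lowest height of such an $X$ commutes with $f$, so $X=0$. Hence \eqref{eq:linear} is surjective, and a) follows from Lemma \ref{lem:normal} a).

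When the variables of degree $\le0$ vanish, the coordinates of $c$ are homogeneous polynomials of degrees $d_\alpha$. We have just seen that their linear terms are independent. This proves b).

For $\nabla_\lambda-b$, the reduction to normal form takes place inside $\check B_-$. So $c$ takes values in both $\check\bb_-$ and $\check\n$, and $c=0$. Thus $\mu$ factors through $Z^\lambda$.

Conversely, a complex point of $Z^\lambda$ has a representative $\nabla\in\nabla_\lambda+L_{>0}\check\bb$. It equals $gD_\lambda g^{-1}$ for an invariant $g\in\check G(\C[[t^{1/m}]])$ with $g(0)\in\check N_-$. Use the big cell to write $g=g_+g_-$, with $g_+$ in $\check N$, $g_-$ in $\check B_-$ and $g_+(0)=1$. Both factors are invariant. The operator $g_+^{-1}\nabla g_+=g_-D_\lambda g_-^{-1}$ has coefficients in $(f+\check\bb)\cap\check\bb_-$, so it has the form $\nabla_\lambda-b$. The Miura map is therefore onto on complex points, and c) follows from b).
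\end{proof}

\section{Vertex algebras and the center}\label{sec:vertex}

In this section we let $\cZ$ act on $\hat\g$-modules and record two properties of this action.

Let $V(\g)$ be the vacuum vertex algebra of $\g$ at the critical level, and $\mathfrak z$ its center. Let $\cW$ be the $\beta\gamma$ system with fields $a_\gamma,a_\gamma^*$ indexed by the positive roots of $\g$. Let $\pi$ be the commutative vertex algebra of functions of $b\in\check\ft[[t]]$. We use the following results of Feigin and Frenkel \cite[Chapters 6--8]{Fr}. The compatibility with $\sigma$ is due to Szczesny \cite{Sz}.

\begin{theorem}\label{thm:FF}\hfill
\begin{enumerate}[a)]
\item There is a $\sigma$-equivariant homomorphism $V(\g)\to\cW\otimes\pi$. It sends $h\in\ft$ to $b(h)-\sum\gamma(h):\!a^*_\gamma a_\gamma\!:$. It sends $x\in\n$ to $\sum P_\gamma(a^*)a_\gamma$, where $\sum P_\gamma\partial_\gamma$ is the vector field of $x$ on $N$ in exponential coordinates.
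\item This homomorphism identifies $\mathfrak z$ with the ring of functions on $\check G$-opers on the disc, embedded in $1\otimes\pi$ through the map $b\mapsto\partial_t+f-b$.
\item The Poisson vertex structure on $\mathfrak z$ obtained by varying $\hbar$ is a nonzero multiple of the Drinfeld--Sokolov structure.
\end{enumerate}
\end{theorem}

Smooth $\hat\g$-modules are the $\sigma$-twisted $V(\g)$-modules \cite{Li}. Conjugation by $t^\rho$ turns $t(\partial_t+f+v)$ into an operator $t\partial_t+f-\rho+v'$. So the variables of $\cZ$ are the twisted modes of the generators of $\mathfrak z$. This gives a graded homomorphism from $\cZ$ to the center of $\hat U$. Any vector of a smooth module is killed by the variables of sufficiently negative degree.

\subsection{Wakimoto modules}
Let $\cW_\sigma$ be the twisted Fock module of $\cW$. It is a polynomial ring in creation modes $a$, indexed by a basis of $L_{<0}\n$, and creation modes $a^*$, which are coordinates on $L_{\ge0}\n$.

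\begin{lemma}\label{lem:wakimoto}
The space $\cW_\sigma\otimes\pi^\lambda$ is a $\hat\g$-module on which $L\n$ acts through the first factor. Moreover:
\begin{enumerate}[a)]
\item There is a graded homomorphism $\V^\lambda\to\cW_\sigma\otimes\pi^\lambda$ sending $zv_\lambda$ to $\vac\otimes\mu(z)$ for all $z\in\cZ$.
\item $\cW_\sigma$ is free over $U(L_{<0}\n)$, with a basis containing $\vac$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\nu'\in\ft_0^*$, make $\pi^\lambda$ a twisted $\pi$-module by letting the field of $\pi$ act as $t^{-1}(\nu'+b)$. Then $\cW_\sigma\otimes\pi^\lambda$ is a $\hat\g$-module, and $\cZ$ acts through the oper $t\partial_t+f-\rho-\nu'-b$. The vector $\vac\otimes1$ is singular of weight $\nu=\nu'+\nu_0$. The constant $\nu_0$ comes from normal ordering and does not depend on $\nu'$.

We determine $\nu_0$. The variables of degree zero act on the Verma module of highest weight $\nu$ by scalars, and these scalars encode the adjoint orbit of $\nu-\nu_0+\rho$. The embeddings of Verma modules for $\g_0$ show that this orbit is invariant under the dot action of $W$ on $\nu$. This holds first for dominant integral $\nu$, and then for all $\nu$ by Zariski density. The orbit is zero only for $\nu=\nu_0-\rho$. That point is therefore fixed by the dot action, so it equals $-\rho_0$. Hence $\nu'+\rho=\nu+\rho_0$, and for $\nu=\lambda$ the ring $\cZ$ acts through $\mu$.

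The component of degree zero is $\C[N^\sigma]$, with the regular action of $\n_0$. Its only $\n_0$-invariants are the constants. So the vectors $f_i^{\lambda(\alpha_i^\vee)+1}\vac$ vanish, where the $f_i$ are the Chevalley generators of $\g_0$. Thus $\vac$ generates $V^\lambda$ under $\g_0$, which proves a).

For b), filter $\cW_\sigma$ by the degree in the modes $a$. The symbol of a basis vector of $L_{<0}\n$ is multiplication by the corresponding mode $a$, plus a $\C[a^*]$-linear combination of modes of greater height. Hence any basis of $\C[a^*]$ is a basis of $\cW_\sigma$ over $U(L_{<0}\n)$.
\end{proof}

The variables of degree zero act on $\V^\lambda$ by scalars. By a), these are their values at $\nabla_\lambda$, which determine $\lambda$. Therefore \emph{every graded composition factor of $\V^\lambda$ is a shift of $\LL^\lambda$}.

We say that a spherical module has \emph{type $\lambda$} if the variables of degree $\le 0$ in $\m$ act locally nilpotently. Every spherical module is a direct sum of modules of the various types.

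\subsection{Hamiltonian derivations}\label{ssec:ham}
Let $H$ be a homogeneous linear combination of variables, and let $\tilde H\in\hat U_\hbar$ be a homogeneous lift. As $H$ is central, $\hbar^{-1}\ad\tilde H$ induces a continuous derivation $\delta_H$ of $\hat U$.

If $M$ is a graded spherical module, let $M^H$ be $M[\epsilon]/(\epsilon^2)$, with $u\in\hat U$ acting by $u+\epsilon\delta_H(u)$. This is an extension of $M$ by $M\langle-\deg H\rangle$. Its homogeneous components are finite-dimensional $G_0$-modules, so it is again graded and spherical.

By Theorem \ref{thm:FF} c) and the commutator formula for twisted modes, $\delta_H$ acts on $\cZ$ as the Drinfeld--Sokolov Hamiltonian vector field of $H$. Up to a fixed nonzero scalar, its value at an oper $\nabla$ over $R$ is
\begin{equation}\label{eq:ham}
[X,\nabla],\qquad\text{where } X\in L\check\g(R)\text{ and }\langle X,\cdot\rangle=dH\text{ on }L\check\bb(R).
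\end{equation}
Let $\tau_H\in\cT$ be its value at $\nabla_\lambda$.

A homogeneous $X$ is the differential of some $H$ at $\nabla_\lambda$ exactly when it is orthogonal to $[\nabla_\lambda,L\check\n]$, that is, when $[X,\nabla_\lambda]\in L\check\bb$. Comparing with \eqref{eq:linear}, we see that
\begin{equation}\label{eq:span}
\text{the vectors $\tau_H$ span }\textstyle\bigoplus_n\cT_n^\unr.
\end{equation}

\section{The action of the center on $\V^\lambda$}\label{sec:center}

In this section we compute the endomorphisms and the submodules of the Weyl module. We abbreviate $\V=\V^\lambda$ and $\LL=\LL^\lambda$.

Let $\V_\hbar$ be the Weyl module over $\C[[\hbar]]$. Let $\V_\hbar^{(i)}$ be the set of $v$ such that, for all $u\in\hat U_\hbar$, the component of degree zero of $uv$ is divisible by $\hbar^i$. The images $\V^{(i)}\subset\V$ form the Jantzen filtration, and $\V/\V^{(1)}=\LL$. Characters record weights, and record degrees by powers of $q$.

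\begin{lemma}\label{lem:jantzen}
We have $\sum_{i\ge1}\ch\V^{(i)}=S(q)\ch\V$, where
\[S(q)=\sum_{n>0}e_n\frac{q^n}{1-q^n}.\]
\end{lemma}

\begin{proof}
We adapt Jantzen's method for parabolic Verma modules \cite{Ja}. Let $E$ be a $\g_0$-module. The action of $U(L_{>0}\g)$ on the induced module gives a map
\[\Gamma_E:U(L_{<0}\g)_d\otimes E\longrightarrow U(L_{>0}\g)_{-d}^*\otimes E\]
that depends polynomially on $\hbar$ and is natural in $E$. Fix a weight-preserving identification of the first factors, so that $\Gamma_E$ becomes an endomorphism. For $E=V^\lambda$, the left side of the lemma records the order at $\hbar=0$ of $\det\Gamma_E$ on each weight space. By the BGG resolution, this determinant is the alternating product of those for the Verma modules of $\g_0$ with highest weights $w\cdot\lambda$.

Let $M(\nu)$ be the Verma module of $\hat\g$. By the Kac--Kazhdan formula \cite{KK}, its Shapovalov determinant on a weight space is, up to a constant,
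\[\prod_{\beta>0}\prod_{j\ge1}\big(2(\nu+\hat\rho,\beta)-j(\beta,\beta)\big)^{k(\beta,j)}.\]
Here roots are counted with multiplicity, and $k(\beta,j)$ is the dimension of the same weight space of $M(\nu-j\beta)$. The Shapovalov form is the composition of $\Gamma_E$ with the form on the Verma module $E$ of $\g_0$. So $\det\Gamma_E$ is the product of the factors with $\beta=\alpha+n\delta$ and $n>0$. For these roots
\[(\nu+\hat\rho,\beta)=(\nu+\rho_0,\alpha)+n\hbar,\]
so each factor vanishes to order at most one at $\hbar=0$.

Take $\nu=w\cdot\lambda$. The imaginary roots contribute $\sum_{n,j}r_nq^{nj}\ch M(w\cdot\lambda)$. A real root $w\alpha+n\delta$ contributes only when $j=\xi(\alpha^\vee)$ is a positive integer. This excludes the doubled roots in type $A_{2\ell}^{(2)}$, for which $\xi(\alpha^\vee)$ is a half-integer. So $\alpha\in\Phi^+$ and $n=kn_\alpha$ with $k\geq1$, and the contribution is $q^{kd_\alpha}\ch M(ws_\alpha\cdot\lambda)$. Summing over $w$ with signs gives
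\[\Big(\sum_{n>0}\sum_{j\ge1}r_nq^{nj}-\sum_{\alpha\in\Phi^+}\sum_{k\ge1}q^{kd_\alpha}\Big)\ch\V=S(q)\ch\V.\qedhere\]
\end{proof}

\begin{theorem}\label{thm:weyl}
The action of $\cZ$ induces an isomorphism $Z^\lambda\simeq\End_{\hat\g}(\V)$. The module $\V$ is free over $Z^\lambda$, and $\V/\p\V=\LL$. In particular,
\[\ch\LL=\ch V^\lambda\prod_{\alpha\in\Phi^+}(1-q^{d_\alpha})^{-1}\prod_{n>0}\prod_{\gamma}(1-q^ne^\gamma)^{-1},\]
where $\gamma$ ranges over the nonzero weights of $\g_{-n}$.
\end{theorem}

\begin{proof}
For a graded submodule $N\subset\V$, write $\ch N=[N]\ch\LL$. The series $[N]$ counts composition factors. It bounds from above, coefficient by coefficient, the Hilbert series of the space of singular vectors of weight $\lambda$ in $N$.

Let $H$ be a variable of positive degree. For $v\in\V_\hbar^{(i)}$ and $u\in\hat U_\hbar$ we have
\[u\tilde Hv=\tilde Huv+\hbar u'v\]
for some $u'\in\hat U_\hbar$. The first term has no component of degree zero. Hence $\tilde Hv\in\V_\hbar^{(i+1)}$, and therefore $\m^iv_\lambda\subset\V^{(i)}$.

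The space $\m^iv_\lambda$ consists of singular vectors of weight $\lambda$. By Lemmas \ref{lem:wakimoto} a) and \ref{lem:opers} c), it maps onto $\p^i$. So $[\V]\ge P$ and $[\V^{(i)}]\ge\ch\p^i$. Counting each monomial of $Z^\lambda$ as many times as it has factors gives $\sum_{i\ge1}\ch\p^i=PS$. Lemma \ref{lem:jantzen} now yields
\[[\V]\,S\ \ge\ ([\V]-1)+\sum_{i\ge2}\ch\p^i\ =\ [\V]-P+PS.\]
Thus $([\V]-P)S\ge[\V]-P\ge0$. Since $S$ has no constant term, comparing lowest terms shows that $[\V]=P$.

It follows that $\cZ v_\lambda$ is isomorphic to $Z^\lambda$ and contains all singular vectors of weight $\lambda$. This is the first claim. Next, $[\p\V]\ge P-1$, so $\V/\p\V=\LL$. A homogeneous lift of a basis of $\LL$ generates $\V$ over $Z^\lambda$. It does so freely, because $\ch\V=P\ch\LL$. This equality also gives the character formula.
\end{proof}

\begin{proposition}\label{prop:sub}
Let $F$ be a $Z^\lambda$-module. Every $\hat\g$-submodule of $\V\otimes_{Z^\lambda}F$ has the form $\V\otimes_{Z^\lambda}F'$ for a submodule $F'\subset F$.
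\end{proposition}

\begin{proof}
Let $v_1,v_2,\dots$ be a homogeneous basis of $\V$ over $Z^\lambda$. The image of the map $\hat U\to\V^{\oplus k}$, $u\mapsto(uv_1,\dots,uv_k)$, is a graded $Z^\lambda$-submodule. It is everything modulo $\p$, by the Jacobson density theorem for $\LL$. By the graded Nakayama lemma the map is onto. So a submodule that contains $\sum_{i\le k}v_i\otimes f_i$ contains every $v_j\otimes f_i$.
\end{proof}

\section{The semi-infinite cohomology of $\V^\lambda$}\label{sec:psi}

In this section we define $\Psi$, compute it on Weyl modules, and deduce that it is exact. The reduction to a smaller complex follows \cite[Chapter 15]{FB}, as in \cite{FLMM}.

Let $\alpha_i$ be the simple roots of $\g_0$, and put $n_i=n_{\alpha_i}$. Choose nonzero vectors $y_i\in\g_{n_i}$ of weight $-\alpha_i$. Set
\[Y=\sum_iy_it^{n_i},\qquad\chi=\langle Y,\cdot\rangle:L\n\to\C.\]
Then $\chi$ is a character, and it is the usual one when $m=1$. The element $Y$ is a principal nilpotent of $\g((t^{1/m}))$, so $\ad Y$ is injective on $L\n$.

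Let $\Lambda^\bullet$ be the twisted Fock module of the fermions $\psi,\psi^*$ attached to $\n$. Its creation operators are the $\psi_x$ with $x\in L_{<0}\n$, of charge $-1$, and the $\psi^*$ dual to $L_{\ge0}\n$, of charge $1$. For a smooth module $M$, define $\Psi^n(M)$ as the cohomology of $C(M)=M\otimes\Lambda^\bullet$ with differential
\[d=d_{\mathrm{std}}+\chi,\qquad d_{\mathrm{std}}=\sum_ax_a\psi_a^*-\frac12\sum_{a,b}\psi_{[x_a,x_b]}\psi_a^*\psi_b^*.\]
Here $x_a$ is a homogeneous basis of $L\n$, and $\chi$ stands for $\sum\chi(x_a)\psi^*_a$. The groups $\Psi^n(M)$ are $\cZ$-modules. They commute with filtered colimits and fit into long exact sequences.

Put $\eta=\frac12\sum_{\alpha\in\Phi^+}n_\alpha\alpha^\vee$, so that $\alpha_i(\eta)=n_i$. Let $M$ be graded of type $\lambda$. To a vector of $C(M)$ of degree $k$ and weight $\nu$ we assign the new degree $k+(\lambda-\nu)(\eta)$. The differential preserves it, so $\Psi^n(M)$ is a graded $\cZ$-module.

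\begin{lemma}\label{lem:char}
We have $\Psi^n(\V^\lambda)=0$ for $n\ne0$, and $\Psi^0(\V^\lambda)$ has Hilbert series $P(q)$.
\end{lemma}

\begin{proof}
We recall from \cite[Section 15.2]{FB} the currents $\hat x$, for $x\in\g$. They are obtained by adding to $x$ the fermionic bilinear expression for its action on $\n=\g/\bb_-$. For $x\in\n$ we have $[d_{\mathrm{std}},\psi_x]=\hat x$. The currents $\hat y$ with $y\in\bb_-$ close under commutators, up to scalars, and act on the $\psi^*$ by the dual of the action on $\g/\bb_-$. Together with the $\psi^*$ they generate a vertex subalgebra stable under $d_{\mathrm{std}}$. These are $\sigma$-equivariant identities in a vertex superalgebra, so they also hold for twisted modes.

Let $C^-\subset C(\V^\lambda)$ be the subspace generated from $V^\lambda\otimes\vac$ by the modes of the $\hat y$ and the $\psi^*$. It is a subcomplex. By the Poincar\'e--Birkhoff--Witt theorem it has a filtration with associated graded
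\begin{equation}\label{eq:gr}
\Sym(L_{<0}\bb_-)\otimes\textstyle\bigwedge(L_{\ge0}\n)^*\otimes V^\lambda.
\end{equation}
The operators $\psi_x$ and $[d,\psi_x]=\hat x+\chi(x)$, for $x\in L_{<0}\n$, span an acyclic differential graded Lie algebra $\mathfrak s$. By the same theorem, the action map $U(\mathfrak s)\otimes C^-\to C(\V^\lambda)$ is an isomorphism of complexes. Hence $C^-$ computes $\Psi(\V^\lambda)$.

For the new grading, $C^-$ has finite-dimensional components. It is a double complex, because $d_{\mathrm{std}}$ preserves weights while $\chi$ lowers their height by one. On \eqref{eq:gr}, the operator $\chi$ induces the Koszul differential of the map
\[L_{<0}\bb_-\to(L_{\ge0}\n)^*,\qquad y\mapsto\langle Y,[y,\cdot]\rangle.\]
Its transpose is $x\mapsto[x,Y]\in L_{>0}\bb$, which is injective. So the map is onto, and the Koszul cohomology lies in charge zero. The same then holds for $\chi$ on $C^-$, and for $d$.

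The Hilbert series is therefore the Euler characteristic of \eqref{eq:gr}. The contributions of $L_{<0}\n_-$ and of $(L_{>0}\n)^*$ cancel. By the Weyl character formula for $V^\lambda$, what remains is
\[\prod_{n>0}(1-q^n)^{-r_n}\sum_{w\in W}(-1)^{\ell(w)}q^{(\xi-w\xi)(\eta)}.\]
By the denominator formula for the root system $\{n_\alpha\alpha^\vee\}$, the sum equals $\prod_{\alpha>0}(1-q^{d_\alpha})$.
\end{proof}

\begin{theorem}\label{thm:psi}
The map $z\mapsto[zv_\lambda\otimes\vac]$ is an isomorphism $Z^\lambda\to\Psi^0(\V^\lambda)$.
\end{theorem}

\begin{proof}
The vector $v_\lambda\otimes\vac$ is a cocycle. By Lemma \ref{lem:char} it is enough to prove injectivity.

The differential never lowers the number of creation operators $\psi^*$. Indeed, if $[x_a,x_b]$ lies in $L_{\geq0}\n$, then so does $x_a$ or $x_b$. Consequently the $\vac$-component of a coboundary in $C(M)$ lies in the span of the vectors $(x+\chi(x))v$, with $x\in L_{<0}\n$ and $v\in M$.

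Suppose that $zv_\lambda\otimes\vac$ is a coboundary. By Lemma \ref{lem:wakimoto} a), the vector $\vac\otimes\mu(z)$ lies in this span for $M=\cW_\sigma\otimes\pi^\lambda$. By Lemma \ref{lem:wakimoto} b), this forces $\mu(z)=0$. So $z=0$ in $Z^\lambda$.
\end{proof}

\begin{corollary}\label{cor:exact}
For every $Z^\lambda$-module $F$ we have $\Psi^0(\V^\lambda\otimes_{Z^\lambda}F)=F$. On spherical modules, $\Psi^n$ vanishes for $n\neq0$, and $\Psi^0$ is exact and faithful.
\end{corollary}

\begin{proof}
A finitely presented $Z^\lambda$-module is defined over finitely many variables, so it has a finite free resolution. Since $\V^\lambda$ is free over $Z^\lambda$, Theorem \ref{thm:psi} and the long exact sequence show that $\V^\lambda\otimes_{Z^\lambda}F$ has cohomology $F$, in charge zero. This extends to all $F$ by filtered colimits.

By Proposition \ref{prop:sub}, a finitely generated spherical module has a finite filtration with layers of this form. The remaining claims follow.
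\end{proof}

\begin{remark}\label{rem:slice}
For $m=1$ the slice $Y+L_{>0}\bb$ is transversal to the $K$-orbit of $Y$ in $L_{>0}\g$. This fails in type $E_6^{(2)}$. Number the simple roots of $F_4$ so that $\alpha_1,\alpha_2$ are long. Modulo $L_{>0}\g$, the operator $\ad Y$ sends both $x_{\alpha_2+\alpha_3+\alpha_4}t^{-1/2}$ and $x_{\alpha_1+\alpha_2+\alpha_3}t^{-1}$ into the line $\C x_{\alpha_2+\alpha_3}$. Some nonzero combination of these two vectors is therefore orthogonal to $[L_{\ge0}\g,Y]+L_{>0}\bb$, but not to $L_{>0}\g$.
\end{remark}

\section{Spherical modules and unramified opers}\label{sec:equiv}

In this section we show that $\Psi=\Psi^0$ is fully faithful, and then we find its essential image.

\subsection{Extensions}
Consider a graded extension of $\LL=\LL^\lambda$ by $\LL\langle n\rangle$. Each $z\in\m$ acts on it through a multiple of the identity map $\LL\to\LL\langle n\rangle$, and this multiple vanishes on the homogeneous elements of degree different from $n$. We obtain a linear map
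\[\tau:\Ext^1_{\mathrm{gr}}(\LL,\LL\langle n\rangle)\longrightarrow\cT_n,\]
where extensions are taken among graded spherical modules.

\begin{lemma}\label{lem:ext}
The map $\tau$ is injective, with image $\cT_n^\unr$.
\end{lemma}

\begin{proof}
Let $n\ge0$. In an extension of $\V^\lambda$ by $\LL\langle n\rangle$ there are no negative degrees, so $v_\lambda$ lifts to a singular vector and the extension splits. Hence $\Ext^1_{\mathrm{gr}}(\LL,\LL\langle n\rangle)$ is a quotient of $\Hom_{\mathrm{gr}}(\p\V^\lambda,\LL\langle n\rangle)$. By Theorem \ref{thm:weyl}, this space is dual to $(\p/\p^2)_n$ and has dimension $e_n$.

Contragredient duality fixes the modules $\LL\langle n\rangle$ and reverses extensions. It therefore exchanges the extension groups for $n$ and $-n$. So the source of $\tau$ has dimension at most $e_n$ for every $n$.

On the other hand, $\tau$ sends the extension $\LL^H$ of Section \ref{ssec:ham} to $\tau_H$. By \eqref{eq:span} the image of $\tau$ contains $\cT_n^\unr$, which has dimension $e_n$.
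\end{proof}

\begin{lemma}\label{lem:killed}
A spherical module killed by $I_\lambda$ has the form $\V^\lambda\otimes_{Z^\lambda}F$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:sub}, it suffices to show that the module is generated by singular vectors, necessarily of weight $\lambda$. We may assume that it is $M=\Ind E/I_\lambda\Ind E$, with $E$ finite-dimensional and graded. Then $M$ is graded. It is enough to show, for each $d$, that the space of singular vectors of degree $d$ has dimension at least the multiplicity of $\LL\langle d\rangle$ in $M$.

Divide $M$ by the elements of $Z^\lambda$ of very large degree. This does not change $M$ in degrees $\le d$, and it makes $M$ of finite length.

The variables of degree $\le0$ kill $M$. By Lemma \ref{lem:ext}, a subquotient of $M$ that is an extension of $\LL\langle a\rangle$ by $\LL\langle b\rangle$ splits whenever $b\le a$. After reordering a composition series, we find a submodule whose composition factors are exactly the factors $\LL\langle n\rangle$ of $M$ with $n\ge d$. Its component of degree $d$ is killed by $L_{>0}\g$, and it contains one copy of $V^\lambda$ for each factor $\LL\langle d\rangle$.
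\end{proof}

\begin{proposition}\label{prop:full}
For every spherical module $M$, the functor $\Psi$ gives a bijection between the submodules of $M$ and the $\cZ$-submodules of $\Psi(M)$. Moreover, $\Psi$ is fully faithful.
\end{proposition}

\begin{proof}
The map on submodules is injective, because $\Psi$ is exact and faithful. Let $N\subset\Psi(M)$ be a $\cZ$-submodule. Divide $M$ by the largest submodule $M'$ with $\Psi(M')\subset N$. It then suffices to show that, if $N\ne0$, some nonzero submodule of $M$ has cohomology contained in $N$. For this we may assume that $M$ is finitely generated.

Then $\Psi(M)$ has a finite filtration whose layers are modules over various $Z^\lambda$. So some nonzero element of $N$ is killed by some $I_\lambda$. Only finitely many generators of $I_\lambda$ act nontrivially on $M$. By exactness, $\Psi(M[I_\lambda])=\Psi(M)[I_\lambda]$, where the brackets denote the elements killed by $I_\lambda$. Lemma \ref{lem:killed} gives $M[I_\lambda]=\V^\lambda\otimes_{Z^\lambda}F$, with $F=\Psi(M)[I_\lambda]$. The submodule $\V^\lambda\otimes_{Z^\lambda}(F\cap N)$ has the required property.

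Finally, the graph of a map $\Psi(M_1)\to\Psi(M_2)$ comes from a submodule of $M_1\oplus M_2$. This submodule projects isomorphically onto $M_1$, so it is the graph of a map $M_1\to M_2$.
\end{proof}

The bijection commutes with loop rotation. Hence, for graded modules of type $\lambda$, graded submodules correspond to graded submodules, and graded maps to graded maps.

\subsection{The essential image}

\begin{theorem}\label{thm:main}
The functor $\Psi$ is an equivalence between spherical modules and $\QCoh(\Op^\unr)$.
\end{theorem}

\begin{proof}
The essential image is closed under direct sums and subquotients, by Proposition \ref{prop:full}. Call an ideal $I$ of type $\lambda$ \emph{spherical} if $\cZ/I$ lies in this image. We must show that spherical and unramified ideals coincide. Both families are closed under finite intersections and under passing to larger ideals.

If $M$ is finitely generated of type $\lambda$, then $\Psi(M)$ is finitely generated and has the same annihilator $I$ as $M$. So $\cZ/I$ embeds in a finite sum of copies of $\Psi(M)$, and $I$ is spherical. Conversely, every spherical ideal contains the annihilator of the type $\lambda$ summand of some graded module $\Ind E$. In particular, if $I$ is homogeneous and spherical, then $\cZ/I$ is the cohomology of a graded module.

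\smallskip
\emph{Step 1: finite ideals.} Call an ideal \emph{finite} if it is homogeneous, of finite codimension, and contains a power of $\m$. The linear forms on $\cZ$ that kill a finite ideal are the distributions supported at $\nabla_\lambda$. They form the coalgebra $\cD=\Sym(\bigoplus_n\cT_n)$, filtered by order.

Let $\cD^\sph$ and $\cD^\unr$ be the subcoalgebras of forms that kill a finite spherical ideal and a finite unramified ideal, respectively. Each has $\bigoplus\cT_n^\unr$ as its space of primitive elements. For $\cD^\unr$ this holds by \eqref{eq:linear}. For $\cD^\sph$ it holds by Lemma \ref{lem:ext}, since spherical ideals of codimension two correspond to nonsplit extensions.

Both subcoalgebras are stable under the operators $\varphi\mapsto\varphi\circ\delta_H$. Indeed, for a finite ideal $I$, let $I^H$ be the kernel of
\[\cZ\longrightarrow(\cZ/I)[\epsilon]/(\epsilon^2),\qquad z\longmapsto z+\epsilon\,\delta_H(z).\]
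This is a finite ideal, and it is killed by $\varphi\circ\delta_H$ whenever $\varphi$ kills $I$. If $I$ is the annihilator of a graded spherical module $M$, then $I^H$ is the annihilator of $M^H$. If $I$ is unramified, then so is $I^H$, because \eqref{eq:ham} is an infinitesimal gauge transformation.

In a subcoalgebra of $\cD$, the symbol of an element of order $k$ lies in the $k$-th symmetric power of the space of primitive elements. On symbols, the operator $\varphi\mapsto\varphi\circ\delta_H$ is multiplication by $\tau_H$. By \eqref{eq:span} and induction on the order, both $\cD^\sph$ and $\cD^\unr$ are spanned by the forms
\[z\longmapsto(\delta_{H_1}\cdots\delta_{H_k}z)(\nabla_\lambda),\]
and both have associated graded $\Sym(\bigoplus\cT_n^\unr)$. Hence a finite ideal is spherical if and only if it is unramified.

\smallskip
\emph{Step 2: arbitrary ideals.} We have seen that every spherical ideal contains a homogeneous spherical ideal. The same holds for unramified ideals. Indeed, an ideal of type $\lambda$ contains a homogeneous ideal of type $\lambda$, modulo which the unramified locus has homogeneous equations. So it suffices to treat a homogeneous ideal $I$ of type $\lambda$.

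The ring $R=\cZ/I$ is bounded below and has finite-dimensional components. Let $R_k$ be its quotient by the ideal generated by the elements of degree $>k$. This is a quotient of $\cZ$ by a finite ideal. In each fixed degree, $R\to R_k$ is bijective for large $k$.

If $I$ is spherical, Step 1 shows that the element $c$ of Lemma \ref{lem:normal} vanishes in every $R_k$. Hence $c=0$, and $I$ is unramified.

If $I$ is unramified, Step 1 gives graded spherical modules $M_k$ with $\Psi(M_k)=R_k$, together with graded surjections $M_{k+1}\to M_k$. The kernels have composition factors $\LL\langle n\rangle$, with $n$ tending to infinity with $k$. So the degreewise limit $M$ of the $M_k$ is a graded spherical module of type $\lambda$.

If a graded module of type $\lambda$ lies in degrees $\ge d$, then so does its cohomology, because it is a union of modules filtered by quotients of $\V^\lambda\langle n\rangle$ with $n\ge d$. Apply this to the kernels of the maps $M\to M_k$. We find that $\Psi(M)\to R_k$ is bijective in each fixed degree for large $k$. Thus $\Psi(M)=R$, and $I$ is spherical.
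\end{proof}

The last statement extends to all affine algebras the description of self-extensions by differential forms, due to Frenkel and Teleman \cite{FT} for the untwisted vacuum module.

\begin{corollary}\hfill
\begin{enumerate}[a)]
\item The simple spherical modules are the fibres of the modules $\V^\lambda$ at the complex points of $\operatorname{Spec}Z^\lambda$. They are pairwise non-isomorphic.
\item In the category of spherical modules, $\Ext^i(\V^\lambda,\V^\lambda)$ is isomorphic to $\Omega^i_{Z^\lambda}$ as a graded $Z^\lambda$-module.
\end{enumerate}
\end{corollary}

\begin{proof}
a) By Theorem \ref{thm:main}, the simple objects correspond to the maximal ideals of the rings $Z^\lambda$. These rings have countable dimension, so their residue fields at maximal ideals are $\C$.

b) Choose variables $x_j$ of negative degree and $y_j$ of positive degree whose differentials give a basis of the graded dual of $\bigoplus\cT_n^\unr$. Then $Z^\lambda=\C[y]$. By the computation of symbols in Step 1, restriction identifies $\cD^\unr$ with the coalgebra of distributions of $\C[x,y]$ at the origin.

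Pass to degreewise limits as in Step 2. The homogeneous unramified quotients of $\cZ$ are then the homogeneous quotients of $\C[x,y]$ in which almost all $x_j$ vanish and all are nilpotent. So spherical modules of type $\lambda$ are equivalent to the $\C[x,y]$-modules in which each element is killed by almost all $x_j$ and by a power of each. The Weyl module corresponds to $\C[y]$.

Introduce dual variables $x_j^*$, and let $x_j$ act by $\partial/\partial x_j^*$. The functor $F\mapsto F\otimes\C[x^*]$ is exact, and it is right adjoint to the exact functor that forgets the $x_j$. So its values are acyclic for $\Hom(\C[y],-)$. The de Rham complex $\C[y]\otimes\C[x^*]\otimes\bigwedge(dx^*)$ resolves $\C[y]$ by such modules. Hence
\[\Ext^i(\V^\lambda,\V^\lambda)=Z^\lambda\otimes\textstyle\bigwedge^i(dx^*).\]
In each degree $n>0$ there are $e_n$ forms $dx_j^*$, just as there are $e_n$ forms $dy_j$.
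\end{proof}

\end{document}
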